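\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\W}{\mathcal{W}}

\title{Small retracts and shortest paths\\ for $Aut(F_n)$ and $Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\geq 3$ the spine of Auter space has exponentially many vertices of norm
at most $M$. We show that any finite set of vertices lies in a simplicial
retract with only polynomially many. It follows that exact shortest paths
through vertices of norm at most $M$ can be found in time polynomial in $M$.
Consequently, in fixed rank, an element of $Aut(F_n)$ or $Out(F_n)$ can be
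factored into generators in polynomial time so that the length is optimal, up
to a constant factor, among all factorizations whose partial products obey a
given polynomial bound on size.
\end{abstract}

\section{Introduction}\label{intro}

This paper is about finding short expressions for automorphisms of a free
group. Fix $n\geq 2$ and a basis $X=\{x_1,\ldots,x_n\}$ of $F_n$. An element
$\phi\in Aut(F_n)$ has a word length $\|\phi\|$ with respect to a fixed finite
symmetric generating set, and it has a \emph{norm}
\[ |\phi|=|\phi(x_1)|+\cdots+|\phi(x_n)|\,. \]
The norm of an outer automorphism is the least norm of a representative.

The geometric model for $Aut(F_n)$ is the spine $A_n$ of Auter space
(\cite{hv}). Its vertices are trees $T$ with a free action of $F_n$ and a base
vertex $o$. We put
\[ N(T)=d_T(o,x_1o)+\cdots+d_T(o,x_no)\,, \]
and write $B_M$ for the subcomplex spanned by the vertices with $N(T)\leq M$.
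The automorphisms $x_n\mapsto x_nw$, with
$w\in\langle x_1,\ldots,x_{n-1}\rangle$, show that $B_M$ has at least
$(2n-3)^{M-n}$ vertices for every integer $M\geq n$.

Alibegovi\'c proved that $\|\phi^k\|$ grows linearly when $\phi$ has infinite
order (\cite{ali}), and Wigglesworth proved that abelian subgroups of
$Out(F_n)$ are undistorted (\cite{wig}). Handel and Mosher constructed
Lipschitz retractions onto stabilizers of free splittings (\cite{hm}), and
Hamenst\"adt and Hensel constructed one onto a mapping class group
(\cite{hh1}). Each of these results controls the metric along a special
subgroup. We construct a retract through arbitrarily prescribed vertices.

\begin{thm}\label{thm1}
There is a constant $c=c(n)$ with the following property. Given vertices
$U_1,\ldots,U_r$ of $B_L$, there is a simplicial retraction $\rho$ of $A_n$
onto a subcomplex $Y$ containing $U_1,\ldots,U_r$ such that
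\begin{enumerate}
\item $N(\rho(T))\leq N(T)$ for every vertex $T$, and
\item $Y\cap B_M$ has at most $(rL)^c\,M^{4n}$ vertices, for every $M$.
\end{enumerate}
\end{thm}

In particular, the $1$-skeleton of $Y$ is isometrically embedded, so $Y$
contains a geodesic of $A_n$ between any two of the $U_i$. Membership in $Y$
is easy to test. This lets us optimize over $B_M$ without listing its
vertices.

\begin{thm}\label{thm2}
For fixed $n$ there is an algorithm which, given $M$ and two vertices of
$B_M$, finds a shortest edge path between them in $B_M$, or reports that there
is no such path. Its running time is polynomial in $M$.
\end{thm}

In a mapping class group, efficient paths are supplied by the hierarchies of
Masur and Minsky (\cite{mm}). The corresponding constructions for free groups
can be very inefficient. Neither folding paths (\cite{qr}) nor sphere surgery
paths (\cite{hh2}) need be quasi-geodesics for the word metric; see also
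\cite{bv} and \cite{hm}. We therefore do not follow any preferred path. We
simplify all paths at once, and then show that few vertices remain.

Call a factorization $\phi=g_m\cdots g_1$ into generators \emph{$M$-bounded}
if $|g_j\cdots g_1|\leq M$ for all $j$. Let $\|\phi\|_M$ be the least length
of an $M$-bounded factorization.

\begin{cor}\label{cor1}
Fix a finite symmetric generating set of $Aut(F_n)$ or $Out(F_n)$. There are a
constant $C$ and an algorithm which, given $\phi$ and $M\geq|\phi|$, finds a
$CM$-bounded factorization of $\phi$ of length at most $C\|\phi\|_M$, in time
polynomial in $M$.
\end{cor}

A \emph{Nielsen reduction} of $\phi$ takes the tuple
$(\phi(x_1),\ldots,\phi(x_n))$ to $X$ by elementary Nielsen transformations,
never increasing the total length. A \emph{Whitehead reduction} does the same
by applying Whitehead automorphisms.

\begin{cor}\label{cor2}
In time polynomial in $|\phi|$ one can find a factorization of
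$\phi\in Aut(F_n)$ whose length is at most a constant times the length of
every Nielsen reduction and every Whitehead reduction of $\phi$.
\end{cor}

Define the \emph{work} of an edge path in $A_n$ to be the sum of the norms of
its vertices. It is the cost of following the path with all words written out.
For this cost no bound $M$ has to be imposed.

\begin{cor}\label{cor3}
Given two vertices of $B_L$, a path of least work among all paths between them
in $A_n$ can be found in time polynomial in $L$.
\end{cor}

These results stop short of a polynomial time estimate for the unrestricted
word length $\|\phi\|$. We have $\|\phi\|_M=\|\phi\|$ for large $M$, but we do
not prove that a polynomial in $|\phi|$ is large enough, even if a constant
factor may be lost. By Corollary~\ref{cor1}, such a bound is all that is
missing.

The proof of Theorem~\ref{thm1} combines two classical ideas. The retraction
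is Dunwoody's resolution of a tree by tracks (\cite{dun}), applied to all trees
with one fixed $2$-complex. The count uses Warren's bound on sign patterns of
real polynomials (\cite{war}), much as it is used in learning theory
(\cite{gj}). It applies to trees because they are limits of representations
into $SL_2(\mathbb R)$, as in the work of Morgan and Shalen (\cite{ms}).

\section{Tight trees}

We write $F=F_n$. Unless stated otherwise, constants and polynomials depend
only on $n$ and on the chosen generators of $Aut(F)$ or $Out(F)$.

A \emph{based tree} is a simplicial tree $T$ with a free minimal action of $F$
and a base vertex $o$, in which every vertex outside $Fo$ has valence at least
three. Edges have length one, and we put $\ell_T(g)=d_T(o,go)$. The graph
$T/F$ has no vertex of valence one and has at most $3n-2$ edges. Separating
edges are allowed.

The vertices of $A_n$ are the based trees, up to equivariant isomorphism
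preserving $o$. Its simplices are the chains under collapse of forests in
$T/F$. The spine $K_n$ of Outer space (\cite{cv}) is defined in the same way
without base vertices.

The group $Aut(F)$ acts on $A_n$ on the right, by precomposing actions. Let
$T_{id}$ be the Cayley tree of $X$ and let $T_\phi=T_{id}\cdot\phi$. Then
$\ell_{T_\phi}(g)=|\phi(g)|$, so $N(T_\phi)=|\phi|$. Collapsing a maximal
subtree of $T/F$ turns any based tree $T$ into some $T_\psi$ with
$\ell_{T_\psi}\leq\ell_T$.

The following facts are known.

\begin{prop}\label{prop1}
\
\begin{enumerate}
\item The complexes $A_n$ and $K_n$ are connected and locally finite. The
groups $Aut(F)$ and $Out(F)$, respectively, act on them with finite
stabilizers and finite quotient.
\item If $|\phi|>n$, then $|h\phi|<|\phi|$ for one of the finitely many
Whitehead automorphisms $h$.
\item There is a constant $a$ such that $|\phi^{-1}|\leq|\phi|^a$ for all
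$\phi\in Aut(F)$. Moreover, $\phi^{-1}$ can be computed in time polynomial in
$|\phi|$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) see \cite{cv} and \cite{hv}. Part (2) is due to Whitehead; see
\cite[Section I.4]{ls}.

Ladra, Silva and Ventura (\cite{lsv}, using \cite{ab}) proved that the norm of
the inverse of an outer automorphism is bounded by a polynomial in its norm.
To deduce (3), extend $\phi$ by the identity on two new generators $u,v$.
Suppose that conjugating the extension of $\phi^{-1}$ by $w$ gives an
automorphism of norm $t$. The reduced word $w$ ends in at most one of
$u^{\pm1}$, $v^{\pm1}$, so $t\geq 2|w|$. Also $t\geq|\phi^{-1}|-2n|w|$. Hence
$|\phi^{-1}|\leq(n+1)t$, and the result in $Out(F_{n+2})$ gives the bound.

To compute $\phi^{-1}$, apply (2) repeatedly until the norm is $n$, and finish
with a signed permutation of $X$. There are at most $|\phi|$ steps. Each
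partial product $h_j\cdots h_1=(h_j\cdots h_1\phi)\phi^{-1}$ has norm at most
$|\phi|\,|\phi^{-1}|$.
\end{proof}

A \emph{wall} is a partition of $F$ into two nonempty sets, its \emph{sides}.
Two walls are \emph{nested} if a side of one is contained in a side of the
other. An edge of a based tree $T$ partitions the orbit $Fo$, and so defines a
wall. Distinct edges define distinct walls, and we write $\W(T)$ for the set
of all of them. Thus $\ell_T(g)$ is the number of walls in $\W(T)$ that
separate $1$ from $g$.

\begin{lem}\label{lem1}
Let $\W$ be an $F$-invariant set of pairwise nested walls. Suppose that
\begin{enumerate}
\item any two elements of $F$ are separated by only finitely many walls of
$\W$,
\item for each $g\neq1$, the number of walls of $\W$ separating $1$ from $g^k$
is unbounded in $k$, and
\item no side of a wall of $\W$ is a single element.
\end{enumerate}
Then $\W=\W(T)$ for a unique based tree $T$. A based tree $T'$ is a collapse
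of $T$ if and only if $\W(T')\subset\W(T)$.
\end{lem}

\begin{proof}
Let $T$ be the tree dual to $\W$, which exists by nestedness and (1); see
\cite[Chapter II]{dd} or \cite{nica}. It has an action of $F$ and a vertex
$o$, and its edges correspond bijectively to the walls of $\W$ in the manner
just described. Passing to a subset of $\W$ collapses the other edges.

Each edge has points of $Fo$ on both sides, so $T$ is the convex hull of $Fo$.
Since $F$ is finitely generated, $T/F$ is finite. By (2), each nontrivial
element is hyperbolic. A vertex outside $Fo$ cannot have valence one. It
cannot have valence two either, since its two edges would define the same
wall. By (3), $o$ does not have valence one. So the action is minimal and $T$
is a based tree. A based tree is the dual of its own set of walls, which gives
uniqueness and the last assertion.
\end{proof}

Let $E\subset F$ be a finite set containing $X$. Let $S$ consist of the
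nontrivial prefixes of the reduced words in $E$, together with their inverses.
Let $\Sigma$ be the Cayley graph of $F$ with edges $\{g,gs\}$, $s\in S$. A
\emph{triangle} is a cycle of length three in $\Sigma$. For $H\subset F$, let
$\delta H$ be the set of edges of $\Sigma$ with exactly one endpoint in $H$.
Both sides of a wall give the same set of edges.

\begin{lem}\label{lem2}
Let $c$ be a nonempty set of edges of $\Sigma$ that contains an even number of
edges of each triangle. Then $c=\delta P$ for a unique wall
$\{P,F\setminus P\}$.
\end{lem}

\begin{proof}
Regard $c$ as a cochain with coefficients in $\mathbb Z/2$. The Cayley tree of
$X$ is a spanning tree of $\Sigma$, so $c$ agrees on this tree with $\delta P$
for some $P\subset F$. Let $s=s'x$ be a prefix of a word in $E$, with $s'\neq1$
and $x\in X^{\pm1}$. The triangle $g,gs',gs$ shows that if $c$ and $\delta P$
agree on $\{g,gs'\}$, then they agree on $\{g,gs\}$. By induction
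$c=\delta P$. The wall is unique because $\Sigma$ is connected.
\end{proof}

\begin{defn}\label{def1}
Let $H$ be a side of a wall. Two edges of $\delta H$ are \emph{linked} if they
lie in a common triangle. The \emph{tracks} of the wall are the classes of the
equivalence relation on $\delta H$ generated by linking. A wall is
\emph{tight} if it has only one track. A based tree is \emph{tight} if all of
its walls are tight.
\end{defn}

A triangle contains either no edge of $\delta H$ or two linked edges. By
Lemma~\ref{lem2}, each track is therefore equal to $\delta P$ for a unique
wall $\{P,F\setminus P\}$. We call this wall a \emph{piece} of the original
one. Every piece is tight, and a tight wall is its own only piece.

\begin{lem}\label{lem3}
Let $c\subset\delta H$ be a track. Any two endpoints of edges of $c$ that lie
in $H$ are joined by a path of $\Sigma$ with all vertices in $H$. A wall is
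tight if and only if both of its sides span connected subgraphs of $\Sigma$.
\end{lem}

\begin{proof}
The endpoints in $H$ of two linked edges are either equal or joined by the
third edge of the triangle. This proves the first assertion.

Every element of $H$ is joined within $H$ to an endpoint of an edge of
$\delta H$, because $\Sigma$ is connected. So both sides of a tight wall are
connected. Conversely, suppose both sides are connected, and let $\delta P$ be
a track. Since $\delta P\subset\delta H$, each of $H$ and $F\setminus H$ lies
entirely in $P$ or entirely outside it. Hence $\delta P=\delta H$.
\end{proof}

\begin{ex}\label{ex1}
This example shows how tightness discards vertices. Let
$F=\langle x,y,z\rangle$ and $A=\langle x,y\rangle$. Fix $w\in A$ and take
$E=\{x,y,z,zw\}$. For $v\in A$, consider the Cayley tree of the basis
$\{x,y,zv\}$.

For $g\in A$, the branch of this tree containing $gz^{-1}A$ is attached to $A$
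at $gv$. In $\Sigma$ the same set is attached to $A$ at the points $gu$, where
$u$ runs over the prefixes of $w$, including the empty one. If $v$ is not a
prefix of $w$, some edge of the Cayley tree of $A$ separates $gv$ from all the
$gu$. The corresponding wall then has a disconnected side. If $v$ is a prefix
of $w$, the basis lies in $S$ and all sides are connected. So exactly $|w|+1$
trees of this exponentially growing family are tight.
\end{ex}

\begin{lem}\label{lem4}
If two walls are nested or equal, then every piece of the first is nested with
every piece of the second.
\end{lem}

\begin{proof}
Choose sides $H\subset H'$, and tracks $c\subset\delta H$ and
$c'\subset\delta H'$. Let $I$ be the set of endpoints of edges of $c$ that lie
in $H$. Let $O$ be the set of endpoints of edges of $c'$ that lie outside
$H'$.

No edge with both endpoints in $H$ belongs to $c'$. By Lemma~\ref{lem3}, $I$
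therefore lies on one side of the piece given by $c'$. Let $P'$ be the other
side. In the same way $O$ lies on one side of the piece given by $c$, and we
let $P$ be the other side. We claim that $P\cap P'=\emptyset$, which proves
the lemma.

If not, there is an edge $\{u,v\}$ with $u\in P\cap P'$ and
$v\notin P\cap P'$. It belongs to $c$ or to $c'$, and $u\notin I\cup O$. If it
belongs to $c$, then $v\in I$, so $v\notin P'$ and the edge also belongs to
$c'$. If it belongs to $c'$, then $v\in O$, so $v\notin P$ and the edge also
belongs to $c$. In either case $v\in I\cap O$. This is impossible, since
$I\subset H\subset H'$ and $O$ is disjoint from $H'$.
\end{proof}

\begin{lem}\label{lem5}
There is a simplicial retraction $\rho$ of $A_n$ onto the subcomplex spanned
by the tight trees. It satisfies $\ell_{\rho(T)}(s)\leq\ell_T(s)$ for all $T$
and all $s\in S$.
\end{lem}

\begin{proof}
Given $T$, let $\W'$ be the set of all pieces of walls in $\W(T)$. Let $\W$ be
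obtained from $\W'$ by discarding the walls that have a one-element side. Both
sets are $F$-invariant, and their walls are pairwise nested by
Lemma~\ref{lem4}.

An edge $\{g,gs\}$ of $\Sigma$ is cut by $\ell_T(s)$ walls of $T$, and by
exactly one piece of each of them. It is cut by no other piece. So at most
$\ell_T(s)$ walls of $\W$ separate $g$ from $gs$. This gives condition (1) of
Lemma~\ref{lem1}.

Suppose that a wall of $T$ separates $1$ from $h$. A path from $1$ to $h$ in
$\Sigma$ crosses this wall an odd number of times, so it crosses one of the
tracks an odd number of times. The corresponding piece separates $1$ from $h$.
Put $m=\max_{s\in S}\ell_T(s)$. A given wall $\{P,F\setminus P\}$ is a piece of
at most $m$ walls of $T$, because they all cut a fixed edge of $\delta P$. At
most two discarded walls separate $1$ from $h$. Hence at least
\[ \frac{\ell_T(h)}{m}-2 \]
walls of $\W$ separate $1$ from $h$. Taking $h=g^k$ gives condition (2).
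Condition (3) holds by construction.

Define $\rho(T)$ by $\W(\rho(T))=\W$. This tree is tight and satisfies the
stated inequality. If $T$ is tight, then $\rho(T)=T$. The pieces of a wall do
not depend on the tree that contains it. Therefore $\W(T')\subset\W(T)$
implies $\W(\rho(T'))\subset\W(\rho(T))$, and $\rho$ is simplicial.
\end{proof}

We next arrange that a prescribed tree is tight. Put
\[ E(T)=\{g\in F: 0<\ell_T(g)\leq 12n+1\}\,. \]

\begin{lem}\label{lem6}
If $E(T)\subset S$, then $T$ is tight. The set $E(T)$ has a bounded number of
elements, and each has $X$-length at most $(12n+1)N(T)^a$.
\end{lem}

\begin{proof}
Every oriented edge of $T/F$ begins a reduced path that ends at the base
vertex, since every half-tree of $T$ meets $Fo$. A shortest such path repeats
no oriented edge, so it has length at most $6n$.

Remove an open edge $e$ from $T$, and let $T'$ be one of the two components.
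At each vertex $v$ of $T'$ there is an edge pointing away from $e$. Hence there
is a point $g_vo\in T'$ within distance $6n$ of $v$. We take $g_vo=v$ when
$v\in Fo$. If $v$ and $v'$ are adjacent, then $g_v^{-1}g_{v'}$ is trivial or
belongs to $E(T)$. So $\{g:go\in T'\}$ is connected in $\Sigma$, and
Lemma~\ref{lem3} applies.

Collapse $T$ to a tree $T_\psi$. Then $|\psi|\leq N(T)$, and
$|\psi(g)|\leq12n+1$ for $g\in E(T)$. This bounds the size of $E(T)$. It also
gives $|g|\leq(12n+1)|\psi^{-1}|$, and we apply Proposition~\ref{prop1}(3).
\end{proof}

\begin{lem}\label{lem7}
A tight tree $T$ is determined by the restriction of $\ell_T$ to $S$. For any
based tree $T$, given $S$, this restriction and the number of edges of $T/F$,
one can decide whether $T$ is tight in time polynomial in
$\sum_{s\in S}(|s|+\ell_T(s))$.
\end{lem}

\begin{proof}
Write $\ell=\ell_T$. Form a graph $\mathcal G$ whose nodes are the triples
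$(g,s,j)$ with $g\in F$, $s\in S$ and $1\leq j\leq\ell(s)$, subject to the
identification
\[ (g,s,j)=(gs,\,s^{-1},\,\ell(s)+1-j)\,. \]
The node $(g,s,j)$ stands for the edge $\{g,gs\}$ of $\Sigma$ together with
the $j$th edge of the segment $[go,gso]$ in $T$. Thus nodes correspond to
pairs consisting of an edge of $\Sigma$ and a wall of $T$ that cuts it. Join
$(g,s,j)$ to $(g,s',j)$ whenever $s^{-1}s'\in S$ and
\[ j\leq\tfrac12\bigl(\ell(s)+\ell(s')-\ell(s^{-1}s')\bigr)\,. \]
The right-hand side is the length of $[go,gso]\cap[go,gs'o]$. So two nodes are
joined exactly when they stand for the same wall and for linked edges. The
components of $\mathcal G$ therefore correspond to pairs consisting of a wall
of $T$ and one of its tracks.

The graph $\mathcal G$, and the edge of $\Sigma$ attached to each node, depend
only on $\ell|_S$. Hence $\ell|_S$ determines all tracks, and so all pieces.
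If $T$ is tight, it determines $\W(T)$ and therefore $T$.

The group $F$ acts freely on the edges of $T$, and each wall has at least one
track. So $T$ is tight if and only if the number of components of
$\mathcal G/F$ equals the number of edges of $T/F$. The graph $\mathcal G/F$
is obtained by forgetting the coordinate $g$. It has
$\frac12\sum_{s\in S}\ell(s)$ nodes and can be built in polynomial time.
\end{proof}

It remains to count the functions $\ell_T|_S$. The following is Theorem 3 of
\cite{war}.

\begin{thm}[Warren]\label{thm3}
Let $Q_1,\ldots,Q_m$ be real polynomials of degree at most $d$ in $p$
variables, with $m\geq p$. At the points of $\mathbb R^p$ where no $Q_i$
vanishes, the sequence of signs of $Q_1,\ldots,Q_m$ takes at most
$(4edm/p)^p$ values.
\end{thm}

\begin{lem}\label{lem8}
Suppose that the elements of $S$ have $X$-length at most $\lambda$. As $T$
ranges over the vertices of $B_M$, the restriction $\ell_T|_S$ takes at most
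$(3\lambda^2|S|M)^{4n}$ values.
\end{lem}

\begin{proof}
We may assume that $\lambda$ and $M$ are integers and that $M\geq n$.

First fix a based tree $T$. Assign distinct angles $\theta(f)\in[0,\pi)$ to
the oriented edges $f$ of $T/F$. Let $R_\theta$ be the rotation matrix of angle
$\theta$. For $t>1$ put
\[ D=\begin{pmatrix}0&t\\-t^{-1}&0\end{pmatrix},\qquad
   Z_f=R_{\theta(f)}\,D\,R_{\theta(\bar f)}^{-1}\in SL_2(\mathbb R)\,. \]
Since $D^2=-I$, we have $Z_{\bar f}=-Z_f^{-1}$. So, up to sign, the product of
the matrices along an edge path is unchanged when the path is reduced.

As $t\to\infty$, the matrix $D/t$ tends to
$J=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and
$JR_\beta J=(\sin\beta)J$. For a reduced path $f_1\cdots f_k$ with $k\geq1$ we
get
\[ t^{-k}Z_{f_1}\cdots Z_{f_k}\longrightarrow
 \Bigl(\,\prod_{i=1}^{k-1}\sin\bigl(\theta(f_{i+1})-\theta(\bar f_i)\bigr)\Bigr)
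 R_{\theta(f_1)}\,J\,R_{\theta(\bar f_k)}^{-1}\,. \]
The limit is nonzero because $f_{i+1}\neq\bar f_i$.

Let $Z(T,t)\in\mathbb R^{4n}$ be the $n$-tuple of matrices obtained from the
loops representing $x_1,\ldots,x_n$. For $s\in S$, define a polynomial $q_s$
on $\mathbb R^{4n}$ as follows. Substitute an $n$-tuple of matrices into the
reduced word $s$, using the adjugate matrix for each inverse letter, and add
the squares of the entries of the result. The degree of $q_s$ is at most
$2\lambda$, and $q_s$ does not depend on $T$. By the preceding paragraph,
\[ t^{-2\ell_T(s)}\,q_s(Z(T,t)) \]
tends to a positive limit as $t\to\infty$.

For $T\in B_M$ and $s\in S$ we have $\ell_T(s)\leq\lambda M$. So there are
finitely many restrictions $\ell_T|_S$, and we choose one tree for each. Now
fix a single large $t$, and consider the polynomials
\[ Q_{s,j}=q_s-t^{2j+1},\qquad s\in S,\quad 0\leq j<\lambda M\,. \]
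If $t$ is large enough, then for every chosen tree $T$ the number
$Q_{s,j}(Z(T,t))$ is positive when $\ell_T(s)>j$ and negative otherwise.
Distinct restrictions thus give distinct sign sequences.

Apply Theorem~\ref{thm3} with $p=4n$, $d=2\lambda$ and $m=|S|\lambda M$. Here
$m\geq p$, since $|S|\geq2n$ and $M\geq2$. The number of sign sequences is at
most
\[ \Bigl(\frac{2e\lambda^2|S|M}{n}\Bigr)^{4n}\leq(3\lambda^2|S|M)^{4n}\,.
\qedhere \]
\end{proof}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $E=X\cup E(U_1)\cup\cdots\cup E(U_r)$, and form $S$ from $E$ as above.
Let $Y$ be the subcomplex spanned by the tight trees. By Lemma~\ref{lem6}, $Y$
contains every $U_i$. The same lemma shows that, for some constant $C$, the
elements of $S$ have length at most $\lambda=CL^a$, and $|S|\leq CrL^a$.

Lemma~\ref{lem5} gives the retraction $\rho$. It does not increase $N$, because
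$X\subset S$. By Lemmas~\ref{lem7} and~\ref{lem8}, the number of vertices of
$Y\cap B_M$ is at most
\[ (3C^3rL^{3a}M)^{4n}\,. \]
Since $L\geq n\geq2$, this is at most $(rL)^cM^{4n}$ for a suitable $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We store a based tree $T$ as the graph $T/F$ together with the $n$ reduced
based loops representing $x_1,\ldots,x_n$. Their total length is $N(T)$.
Equality of two based trees is tested by trying the boundedly many
isomorphisms of their graphs.

The neighbors of $T$ in $A_n$ can be listed in time polynomial in $N(T)$. To
collapse a forest, delete its edges from the loops. For the opposite move, run
through the boundedly many based graphs that collapse onto $T/F$, and lift the
loops by inserting the unique reduced paths in the collapsed forest.

Let $U_1,U_2\in B_M$ be the given vertices. Compute the set $S$ used in the
proof of Theorem~\ref{thm1}, with $r=2$ and $L=M$. To find $E(U_i)$, collapse
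$U_i$ to a tree $T_\psi$, list the reduced based loops of length at most
$12n+1$ in $U_i/F$, and apply $\psi^{-1}$ to their images. This takes
polynomial time by Proposition~\ref{prop1}(3). For any $T\in B_M$ we can now
compute $\ell_T|_S$ by concatenating and reducing loops. We can then test
whether $T\in Y$ by Lemma~\ref{lem7}.

Perform a breadth-first search of $Y\cap B_M$, starting at $U_1$. By
Theorem~\ref{thm1} it visits polynomially many vertices, so it runs in
polynomial time. If there is a path from $U_1$ to $U_2$ in $B_M$, its image
under $\rho$ is a path in $Y\cap B_M$ with the same endpoints and no greater
length. So the search finds a shortest path in $B_M$ whenever a path exists.
\end{proof}

\section{Proof of the corollaries}

We first pass from $A_n$ to $K_n$. The norm of a vertex of $K_n$ is the least
value of $N$ over all choices of base vertex. Forgetting the base vertex
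defines a simplicial map $\pi\colon A_n\to K_n$.

\begin{lem}\label{lem9}
The map $\pi$ has a simplicial section $\sigma$ with
$N(\sigma(T))\leq(3n+1)N(T)$. It can be computed in polynomial time.
\end{lem}

\begin{proof}
Let $\sigma(T)$ be the tree $T$ based at the center $m$ of the tripod spanned
by the ends $x_1^{\infty}$, $x_1^{-\infty}$ and $x_2^{\infty}$. A collapse
takes this center to the corresponding center, so $\sigma$ is simplicial.

Choose any base vertex $o$, and let $N$ be the resulting norm. The axes of
$x_1$ and $x_2$ are within $N/2$ of $o$. If they are disjoint, then $m$ lies
on the segment between the projections of $o$ to the two axes, so
$d(o,m)\leq N/2$.

If the axes meet, their intersection is within $N/2$ of $o$. Its length is at
most the sum of the two translation lengths, since otherwise a commutator of
$x_1^{\pm1}$ and $x_2^{\pm1}$ would fix a point. This sum is at most $N$, and
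$m$ is an endpoint of the intersection.

In both cases $d(o,m)\leq3N/2$. Moving the base vertex to $m$ therefore adds
at most $3nN$ to the norm. The vertex $m$ is found by comparing the reduced
loops at $o$ representing $x_1^{k}$, $x_1^{-k}$ and $x_2^k$, for $k=2N+1$.
\end{proof}

Thus Theorem~\ref{thm2} has the following form for Outer space. Given vertices
$T,T'$ of $K_n$ of norm at most $M$, find a shortest path from $\sigma(T)$ to
$\sigma(T')$ in $B_{(3n+1)M}$, and apply $\pi$. The resulting path is no longer
than any path from $T$ to $T'$ through vertices of norm at most $M$.

\begin{lem}\label{lem10}
There is a constant $C$ such that the following hold for $M\geq n$.
\begin{enumerate}
\item An $M$-bounded factorization of $\phi$ of length $m$ gives a path of
length at most $Cm$ from $T_{id}$ to $T_\phi$ in $B_{CM}$. The analogous
statement holds for $Out(F)$ and $K_n$.
\item From a path of length $m$ from $T_{id}$ to $T_\phi$ in $B_M$ one can
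compute, in time polynomial in $m$ and $M$, a $CM$-bounded factorization of
$\phi$ of length at most $C(m+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
For each generator $g$, fix a path from $T_{id}$ to $T_g$. Its translate by
$\psi$ joins $T_\psi$ to $T_{g\psi}$. Each vertex $U$ of the fixed path
satisfies $N(U\cdot\psi)\leq N(U)|\psi|$. Concatenating translates proves (1)
for $Aut(F)$. For $Out(F)$, use a representative $\psi$ of least norm at each
step.

For (2), we may assume $m\geq1$ by repeating a vertex. Collapse the $j$th
vertex of the path to a tree $T_{\psi_j}$, with $\psi_0=id$ and $\psi_m=\phi$.
Then $|\psi_j|\leq M$, and consecutive trees $T_{\psi_j}$ are at distance at
most three. By Proposition~\ref{prop1}(1), the elements
$\psi_{j+1}\psi_j^{-1}$ lie in a fixed finite set, so they can be found by
trial. Replace each of them by a fixed word in the generators. The inequality
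$|h\psi|\leq|h|\,|\psi|$ bounds the norms of the partial products.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
We may assume that $\phi$ is nontrivial. Consider first $Aut(F)$. By
Proposition~\ref{prop1}(2), $\phi$ has a Whitehead reduction with at most
$|\phi|$ steps. Write each Whitehead automorphism as a fixed word in the
generators. Lemma~\ref{lem10}(1) then gives a constant $C_1$ such that
$T_{id}$ and $T_\phi$ are joined in $B_{C_1M}$, and such that their distance
there is at most $C_1\|\phi\|_M$. Find a shortest path by Theorem~\ref{thm2},
and apply Lemma~\ref{lem10}(2).

For $Out(F)$, apply $\sigma$ to the paths in $K_n$ given by
Lemma~\ref{lem10}(1). Their images join $T_{id}$ to $T_\psi$, where $\psi$ is
a computable representative of $\phi$. By Lemma~\ref{lem9} they lie in
$B_{(3n+1)C_1M}$. Factor $\psi$ as before, and rewrite the image of each
generator as a fixed word in the generators of $Out(F)$.
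\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Changing generators changes lengths by a bounded factor. So we may assume that
the generating set contains the Nielsen and Whitehead automorphisms.

A Whitehead reduction of length $m$, read backwards, is a $|\phi|$-bounded
factorization of $\phi$ of length $m$. A Nielsen reduction of length $m$ gives
$\phi=g_1\cdots g_m$ with $|g_1\cdots g_j|\leq|\phi|$ for all $j$. By
Proposition~\ref{prop1}(3), the factorization
$\phi^{-1}=g_m^{-1}\cdots g_1^{-1}$ is then $|\phi|^a$-bounded. Apply
Corollary~\ref{cor1} to $\phi$ with $M=|\phi|$, and to $\phi^{-1}$ with
$M=|\phi|^a$. Invert the second answer and keep the shorter of the two.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor3}]
Each of the two given vertices collapses to some $T_\psi$ with $|\psi|\leq L$.
By Proposition~\ref{prop1}(2) and Lemma~\ref{lem10}(1), the two vertices are
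joined through $T_{id}$ by a path of work at most $CL^2$. Every path of least
work therefore lies in $B_{CL^2}$.

Let $\rho$ and $Y$ be given by Theorem~\ref{thm1} for the two vertices.
Applying $\rho$ and deleting repetitions does not increase work. So some path
of least work lies in $Y\cap B_{CL^2}$. Dijkstra's algorithm finds one, using
the operations described in the proof of Theorem~\ref{thm2}.
\end{proof}

\begin{ex}\label{ex2}
The gain over Nielsen reduction can be exponential, because of the distortion
phenomenon of \cite{bv} and \cite{hm}. In $F_3=\langle x,y,z\rangle$, let
$\psi$ send $x$ to $xy$ and $y$ to $x$, and fix $z$. Let $\tau$ send $z$ to
$zx$ and fix $x$ and $y$. Then $\phi_k=\psi^k\tau\psi^{-k}$ fixes $x$ and $y$
and sends $z$ to $z\psi^k(x)$.

The length $f_k$ of $\psi^k(x)$ is a Fibonacci number. A Nielsen reduction of
$\phi_k$ must remove the letters of $\psi^k(x)$ one at a time, so it takes at
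least $f_k-1$ steps. On the other hand, $\psi^k\tau\psi^{-k}$ is a
$3|\phi_k|$-bounded factorization of length $2k+1$ in $\psi^{\pm1}$ and
$\tau$. With these among the generators and $M=3|\phi_k|$, the algorithm of
Corollary~\ref{cor1} returns a factorization of length $O(\log f_k)$.
\end{ex}

\end{document}
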